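\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}

\title{A Brownian comparison proof of the sharp\\
Lata\l a--Strzelecka Gaussian matrix bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
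We give a short proof of the bound conjectured by Lata\l a and Strzelecka
for the expected $\ell_p\to\ell_q$ norm of a matrix with independent
centered Gaussian entries. A Brownian motion is attached to each row and
each column, and one application of the Sudakov--Fernique inequality
compares the bilinear form with a weighted sum of these motions. Bounding
each path by a straight line then leaves only a largest row norm and a
largest column norm to estimate. No chaining is used, and the constant is
$40$ for all dimensions and all $1\le p\le2\le q\le\infty$.

\smallskip
\noindent\textbf{Status.} Bednorz, Martynek and Meller proposed an earlier
proof of this bound, with an unspecified constant. The proof below assumes
only the three classical facts listed in Section~\ref{sec:tools}.
\end{abstract}

\section{Statement and notation}
Fix a real $m\times n$ matrix $A=(a_{ij})$ and exponents
$1\le p\le2\le q\le\infty$. We study $G_A=(a_{ij}g_{ij})$, where the
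$g_{ij}$ are independent $N(0,1)$ variables. With $p^*$ denoting the
H\"older conjugate of $p$, let
\[
 r=p^*,\qquad s=q,\qquad
 D_r=\max_{i\le m}\norm{(a_{ij})_{j}}_r,\qquad
 D_s=\max_{j\le n}\norm{(a_{ij})_{i}}_s.
\]
The subscripts in $D_r$ and $D_s$, and later in $H_r$ and $H_s$,
distinguish rows from columns even when $r=s$. We write $t_+=t\vee0$ and
$\Log t=1\vee\log t$, and we put
\begin{equation}\label{eq:M}
 S^*=\E\max_{i,j}|a_{ij}g_{ij}|,\qquad
 M=\sqrt{r\wedge\Log n}\,D_r+\sqrt{s\wedge\Log m}\,D_s+S^*.
\end{equation}

\begin{theorem}[Uniform bound]\label{thm:main}
For all $A$, $p$ and $q$ as above,
\begin{equation}\label{eq:target}
 \E\norm{G_A}_{p\to q}\le40M.
\end{equation}
\end{theorem}

Up to the value of the absolute constant, this is
\cite[Conjecture~5]{LS}. Lata\l a and Strzelecka proved the inequality with
a constant depending on $p$ and $q$. The case $p=q=2$ is due to Lata\l a,
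van Handel and Youssef \cite{LvHY}. The closest earlier work is the
candidate proof of the uniform bound by Bednorz, Martynek and Meller
\cite{BMM}. It combines four chaining hierarchies with a localization
scheme, and relies on van Handel's contraction principle, on estimates for
ellipsoids and uniformly convex sets, and on the chaining lower bound for
exponential processes. We replace all of this by one explicit Gaussian
comparison. The proof consists of the three inequalities
\begin{equation}\label{eq:roadmap}
 \E\sup_K X\le\sqrt2\,\E\sup_K(Y+Z)
 \le\sqrt2\,(H_s+H_r)\le7\sqrt2\,M.
\end{equation}
Here $X$ is the bilinear form of $G_A$ on positive vectors, indexed by the
set $K$ of Section~\ref{sec:geometry}. The moments $H_s,H_r$ appear in
Section~\ref{sec:moments}, and the Brownian sums $Y,Z$ in
Section~\ref{sec:transfer}.

Comparison of a bilinear form with the sum of a row process and a column
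process goes back to Chevet \cite{Ch}. Van Handel \cite{vH} developed it
for unequal variances, where his comparison has an error term in general;
see Remark~\ref{rem:why}. From \cite{BMM} we take the use of a power
parametrization of the positive vectors, the exponentially weighted sum in
\eqref{eq:holder}, and its estimate by H\"older's inequality.
Lemma~\ref{lem:moments} is a variant of \cite[Lemma~4.1]{BMM}, proved here
by the same standard concentration argument. The new ingredient is the
pair of processes $Y,Z$.

\section{Standard inputs and two Brownian estimates}\label{sec:tools}
Throughout, $B$ is a standard Brownian motion started at zero. We rely on
three classical facts.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{tool:SF} \emph{The Sudakov--Fernique inequality}
\cite[Theorem~13.3]{BLM}. If two centered Gaussian processes on a finite
set $T$ satisfy $\E(X_z-X_{z'})^2\le\E(W_z-W_{z'})^2$ for all $z,z'\in T$,
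then $\E\sup_TX\le\E\sup_TW$. By monotone convergence along a countable
dense subset, the same holds for any $T\subset\R^d$ when both processes
have continuous paths.
\item\label{tool:conc} \emph{Gaussian concentration}
\cite[Theorem~5.6]{BLM}. If $\gamma$ is a standard Gaussian vector and $f$
is $b$-Lipschitz in the Euclidean norm, then
\[
 \Prob\{f(\gamma)>\E f(\gamma)+t\}\le e^{-t^2/(2b^2)}\qquad(t>0).
\]
\item\label{tool:line} \emph{The line-crossing formula} \cite{Doob}.
For $\lambda,c>0$,
\[
 \Prob\{B(t)>\lambda+ct\text{ for some }t>0\}=e^{-2\lambda c}.
\]
It follows from optional stopping of the martingale
$\exp(2cB(t)-2c^2t)$.
\end{enumerate}

\begin{lemma}[Increments and a linear majorant]\label{lem:brownian}
For $u,u',t,t'\ge0$,
\begin{equation}\label{eq:B-increment}
 \E\big(uB(t)-u'B(t')\big)^2\ge t\,(u-u')_+^2+t'\,(u'-u)_+^2.
\end{equation}
Moreover, for each $\lambda>0$ there is an exponential variable $E$ of
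mean one, determined by $B$ and $\lambda$, such that almost surely
\begin{equation}\label{eq:B-line}
 B(t)\le\lambda+\frac{E}{2\lambda}\,t\qquad\text{for all }t\ge0.
\end{equation}
\end{lemma}
\begin{proof}
By symmetry assume $u\ge u'$. Since $\E B(t)B(t')=t\wedge t'$, the left
side of \eqref{eq:B-increment} equals
$\int_0^\infty(u\mathbf 1_{[0,t]}-u'\mathbf 1_{[0,t']})^2$. On $[0,t]$ the
integrand is at least $(u-u')^2$, which gives \eqref{eq:B-increment}.

Next, \eqref{eq:B-line} holds with
$E=2\lambda\sup_{t>0}(B(t)-\lambda)_+/t$. For $x>0$, fact~\ref{tool:line}
with $c=x/(2\lambda)$ says that $\Prob\{E>x\}=e^{-x}$.
\end{proof}

\section{The positive parametrization and its clocks}\label{sec:geometry}
We may assume $A\ne0$ and, by the symmetry of the $g_{ij}$, that all
$a_{ij}\ge0$. Let
\[
 K=\Big\{(u,v)\in(0,1]^m\times(0,1]^n:\
      \sum_iu_i\le1,\ \sum_jv_j\le1\Big\},
 \qquad \alpha=1-\frac1s,\quad\beta=1-\frac1r.
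\]
Then $\alpha=1/q^*$ and $\beta=1/p$ lie in $[\frac12,1]$. The pairs of
coordinatewise powers $(u^\alpha,v^\beta)$, $(u,v)\in K$, are dense in the
nonnegative part of $B_{q^*}^m\times B_p^n$, the product of the unit balls
of $\ell_{q^*}^m$ and $\ell_p^n$. For $z=(u,v)\in K$ set
\begin{equation}\label{eq:X}
 F_{ij}(z)=a_{ij}u_i^\alpha v_j^\beta,\qquad
 X_z=\sum_{i,j}F_{ij}(z)g_{ij}.
\end{equation}
The Brownian motions of row $i$ and column $j$ will be evaluated at the
times
\begin{equation}\label{eq:clocks}
 \sigma_i(z)=\frac1{u_i^2}\sum_jF_{ij}(z)^2,\qquad
 \tau_j(z)=\frac1{v_j^2}\sum_iF_{ij}(z)^2,
\end{equation}
which we call clocks. They are chosen so that the next bound has the form
of the right side of \eqref{eq:B-increment}.

\begin{lemma}[One-sided increments]\label{lem:onesided}
For $z=(u,v)$ and $z'=(u',v')$ in $K$,
\begin{equation}\label{eq:onesided}
 \sum_{i,j}\big(F_{ij}(z)-F_{ij}(z')\big)_+^2
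 \le2\sum_i\sigma_i(z)(u_i-u_i')_+^2+2\sum_j\tau_j(z)(v_j-v_j')_+^2.
\end{equation}
\end{lemma}
\begin{proof}
Since $0\le\alpha,\beta\le1$, all $\xi,\eta>0$ satisfy
\[
 \xi^\alpha\eta^\beta\ge(\xi\wedge1)(\eta\wedge1)
 \ge1-(1-\xi)_+-(1-\eta)_+.
\]
Take $\xi=u_i'/u_i$ and $\eta=v_j'/v_j$, so that
$F_{ij}(z')=\xi^\alpha\eta^\beta F_{ij}(z)$. We obtain
\[
 \big(F_{ij}(z)-F_{ij}(z')\big)_+
 \le F_{ij}(z)\left(\frac{(u_i-u_i')_+}{u_i}
                   +\frac{(v_j-v_j')_+}{v_j}\right).
\]
Square this, use $(x+y)^2\le2x^2+2y^2$, and sum over $i$ and $j$.
\end{proof}

\section{Moments of exponentially weighted rows and columns}
\label{sec:moments}
For independent exponential variables $E_1,E_2,\ldots$ of mean one, define
$H_s,H_r>0$ by
\begin{equation}\label{eq:H}
 H_s^2=\E\max_j\big\|(a_{ij}\sqrt{2E_i})_i\big\|_s^2,\qquad
 H_r^2=\E\max_i\big\|(a_{ij}\sqrt{2E_j})_j\big\|_r^2.
\end{equation}

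\begin{lemma}[Largest row and column]\label{lem:moments}
We have
\[
 H_s\le2\sqrt{s\wedge\Log m}\,D_s+\tfrac72S^*,\qquad
 H_r\le2\sqrt{r\wedge\Log n}\,D_r+\tfrac72S^*.
\]
In particular, $H_s+H_r\le7M$.
\end{lemma}
\begin{proof}
The two bounds are exchanged by transposition, so we treat $H_s$. Zero
columns may be deleted. Put $b_j=\max_ia_{ij}$ and
$f_j=\|(a_{ij}\sqrt{2E_i})_i\|_s$.

We begin with the means. Suppose $s<\infty$. As $\E E_1^k=k!\le k^k$ for
integers $k\ge1$, we have $\norm{E_1}_{L_{s/2}}\le\lceil s/2\rceil\le s$,
and hence $\E f_j\le(\E f_j^s)^{1/s}\le\sqrt{2s}\,D_s$. For every
$s\le\infty$ we also have $f_j^2\le2D_s^2\max_{i\le m}E_i$, where
$\E\max_{i\le m}E_i\le1+\log m\le2\Log m$. Thus
\begin{equation}\label{eq:means}
 \E f_j\le2\sqrt{s\wedge\Log m}\,D_s.
\end{equation}

Next we relate the $b_j$ to $S^*$. For $g\sim N(0,1)$ and $t\ge0$, the
inequality $(x+t)^2/2\le x^2+t^2$ gives
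\[
 \Prob\{|g|>t\}=\sqrt{2/\pi}\int_0^\infty e^{-(x+t)^2/2}\,dx
 \ge e^{-t^2}/\sqrt2.
\]
Let $\delta_j=\Prob\{b_j|g|>2S^*\}$. By Markov's inequality and the
independence of the entries,
\[
 \frac12\le\Prob\Big\{\max_{i,j}|a_{ij}g_{ij}|\le2S^*\Big\}
 \le\prod_j(1-\delta_j)\le\exp\Big(-\sum_j\delta_j\Big).
\]
The last two displays yield
\begin{equation}\label{eq:summable}
 \sum_j\exp\big(-4(S^*)^2/b_j^2\big)
 \le\sqrt2\sum_j\delta_j\le\sqrt2\log2<1.
\end{equation}
Also $S^*\ge b_j\E|g|$, that is, $2b_j^2\le\pi(S^*)^2$.

Finally, realize the $\sqrt{2E_i}$ as the lengths of independent standard
Gaussian vectors in $\R^2$. Since $\norm{\cdot}_s\le\norm{\cdot}_2$, each
$f_j$ becomes a $b_j$-Lipschitz function of a standard Gaussian vector in
$\R^{2m}$. Let $\Delta=\max_j(f_j-\E f_j)_+$. For $t>0$,
fact~\ref{tool:conc} and \eqref{eq:summable} give
\[
 \Prob\{\Delta^2>8(S^*)^2+t\}
 \le\sum_j\exp\Big(-\frac{8(S^*)^2+t}{2b_j^2}\Big)
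 \le\exp\Big(-\frac{t}{\pi(S^*)^2}\Big).
\]
Hence $\E\Delta^2\le(8+\pi)(S^*)^2\le(\frac72S^*)^2$. Now combine
$H_s\le\max_j\E f_j+\norm\Delta_{L_2}$ with \eqref{eq:means}.
\end{proof}

\section{Transferring the bilinear form to Brownian motions}
\label{sec:transfer}
Let $B_1,\ldots,B_m,\widetilde B_1,\ldots,\widetilde B_n$ be independent
standard Brownian motions. For $z=(u,v)\in K$ define
\begin{equation}\label{eq:YZ}
 Y_z=\sum_iu_iB_i(\sigma_i(z)),\qquad
 Z_z=\sum_jv_j\widetilde B_j(\tau_j(z)).
\end{equation}
The clocks are deterministic and continuous on $K$, so $Y$ and $Z$ are
independent centered Gaussian processes with continuous paths.

\begin{proposition}[Comparison]\label{prop:comparison}
We have $\E\sup_KX\le\sqrt2\,\E\sup_K(Y+Z)$.
\end{proposition}
\begin{proof}
Add \eqref{eq:onesided} to the same inequality with $z$ and $z'$
exchanged, and then apply \eqref{eq:B-increment} to each of the $m+n$
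independent Brownian motions:
\begin{align*}
 \E(X_z-X_{z'})^2
 &=\sum_{i,j}\big(F_{ij}(z)-F_{ij}(z')\big)^2\\
 &\le2\sum_i\big[\sigma_i(z)(u_i-u_i')_+^2
                +\sigma_i(z')(u_i'-u_i)_+^2\big]\\
 &\qquad+2\sum_j\big[\tau_j(z)(v_j-v_j')_+^2
                +\tau_j(z')(v_j'-v_j)_+^2\big]\\
 &\le2\,\E(Y_z-Y_{z'})^2+2\,\E(Z_z-Z_{z'})^2.
\end{align*}
Fact~\ref{tool:SF} therefore applies with $W=\sqrt2\,(Y+Z)$.
\end{proof}

\begin{proposition}[Suprema of the Brownian sums]\label{prop:suprema}
We have $\E\sup_KY\le H_s$ and $\E\sup_KZ\le H_r$.
\end{proposition}
\begin{proof}
Apply \eqref{eq:B-line} to each $B_i$ with $\lambda=H_s/2$. The resulting
exponential variables $E_i$ are independent. Since $\sum_iu_i\le1$, almost
surely
\[
 Y_z\le\lambda+\frac1{4\lambda}\sum_i2E_iu_i\sigma_i(z)
 \qquad\text{for all }z\in K.
\]
By \eqref{eq:clocks} and the identity $2\alpha-1=1-2/s$,
\begin{equation}\label{eq:holder}
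 \sum_i2E_iu_i\sigma_i(z)
 =\sum_jv_j^{2\beta}\sum_i2E_ia_{ij}^2\,u_i^{1-2/s}
 \le\max_j\big\|(2E_ia_{ij}^2)_i\big\|_{s/2}.
\end{equation}
For the inner sum we used H\"older's inequality and $\sum_iu_i\le1$; the
cases $s=2$ and $s=\infty$ are included. For the outer sum we used
$\sum_jv_j^{2\beta}\le\sum_jv_j\le1$. The right side of \eqref{eq:holder}
does not depend on $z$ and has mean $H_s^2$. Therefore
\[
 \E\sup_KY\le\lambda+\frac{H_s^2}{4\lambda}=H_s.
\]
Exchanging rows and columns gives the bound for $Z$.
\end{proof}

\begin{remark}[The role of the Brownian motions]\label{rem:why}
The term $u_iB_i(\sigma_i)$ has the same variance as
$u_i\sqrt{\sigma_i}\,g_i$ with $g_i\sim N(0,1)$. The latter is the
analogue of the term used in \cite[Section~4]{vH}. It depends only on the
product $u_i\sqrt{\sigma_i}$, so a change in $u_i$ can be cancelled by a
change in $\sigma_i$. Inequality \eqref{eq:B-increment} excludes this
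cancellation, while \eqref{eq:B-line} still controls the whole path of
$B_i$ by a single random variable.
\end{remark}

\section{Completion of the proof}\label{sec:completion}
Propositions~\ref{prop:comparison} and~\ref{prop:suprema} and
Lemma~\ref{lem:moments} are the three steps of \eqref{eq:roadmap}. It
remains to allow signs. For $x\in B_{q^*}^m$ and $y\in B_p^n$, with
positive and negative parts $x^\pm$ and $y^\pm$,
\[
 \langle x,G_Ay\rangle
 =\langle x^+,G_Ay^+\rangle+\langle x^-,G_Ay^-\rangle
 -\langle x^+,G_Ay^-\rangle-\langle x^-,G_Ay^+\rangle.
\]
By the density noted in Section~\ref{sec:geometry}, this is at most
$2\sup_KX+2\sup_K(-X)$. The process $X$ is symmetric, and so
\[
 \E\norm{G_A}_{p\to q}\le4\,\E\sup_KX
 \le4\sqrt2\,(H_s+H_r)\le28\sqrt2\,M\le40M.
\]
This is Theorem~\ref{thm:main}.\qed

\end{document}
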